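\documentclass[journal,11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Cr}{\mathscr{C}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rv}{\mathbf{R}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\rhov}{\boldsymbol{\rho}}

\begin{document}

\title{An Elementary Proof of the Lexicographic Product Theorem
for the Index Coding Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An index coding problem is described by a directed graph that records which
messages each receiver already holds. Arbabjolfaei and Kim showed that when this
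graph is a generalized lexicographic product, its capacity region is the
corresponding product of the capacity regions of the factors. A short,
self-contained proof of their theorem is presented. One codebook per block,
obtained from a union bound, turns an arbitrary code for the product directly into
zero-error codes for all the factors. No information measures, typical sequences,
or reductions from vanishing error to zero error are needed. The proof also shows
that at every finite length, concatenated codes are optimal up to a logarithmic
number of bits per block.
\end{abstract}

\section{Introduction}

In index coding, a single broadcast must deliver different messages to several
receivers, each of which holds some of the other messages in advance. An instance
is given by a finite directed graph $G=(V,E)$ without loops, called the
\emph{side information graph}. Receiver $j\in V$ wants a message
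$x_j\in\{0,1\}^{t_j}$ and holds $x(A_j):=(x_l: l\in A_j)$, where the
\emph{side information set} $A_j$ consists of the in-neighbors of $j$.

For a tuple $\tv=(t_j:j\in V)$ of nonnegative integers and an integer $r\ge1$, a
$(\tv,r)$ \emph{code} for $G$ is an encoder $\phi$ with values in $\{0,1\}^r$,
together with decoders $\psi_j$, such that every message tuple
$\xv=(x_j:j\in V)$ satisfies
\begin{equation}\label{eq:decode}
\psi_j(\phi(\xv),x(A_j))=x_j,\quad j\in V.
\end{equation}
We call a nonnegative tuple $\Rv$ \emph{achievable} if $\Rv\le\tv/r$
coordinatewise for some $(\tv,r)$ code. The achievable tuples and their limits
form the \emph{capacity region} $\Cr(G)$. The \emph{broadcast rate} $\beta(G)$ is
the least value of $1/R$ with $(R,\ldots,R)\in\Cr(G)$. We write
$[m]=\{1,\ldots,m\}$ and take logarithms to base~2.

\begin{remark}\label{rmk:basic}
Repeating a $(\tv,r)$ code $k$ times gives a $(k\tv,kr)$ code. Also, $\phi$ is
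injective in $x_j$ when the other messages are fixed. Hence $t_j\le r$, and
$\Cr(G)$ is compact.
\end{remark}

The problem goes back to Birk and Kol~\cite{BK}; see~\cite{AKbook} for a survey.
One way to compute a capacity region is to split the graph into smaller pieces.
Tahmasbi, Shahrasbi, and Gohari~\cite{TSG} proved that time division is optimal
for two parts joined by edges in at most one direction. Arbabjolfaei and
Kim~\cite{AKfrac} reproved this using fractional chromatic numbers, and also
treated two parts joined by all possible edges. Blasiak, Kleinberg, and
Lubetzky~\cite{BKL} showed by concatenating codes that the broadcast rate is
submultiplicative under the lexicographic product. Arbabjolfaei and Kim~\cite{AK}
then unified these results by determining the capacity region of every
\emph{generalized lexicographic product} in terms of its factors
(Theorem~\ref{thm:main} below).

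The difficult half of that theorem is the converse, for which the only earlier
proof we know is the one in~\cite{AK}. It extracts codes for the factors from a
code for the product by two separate random constructions, with rates given by
conditional mutual informations. The outer code comes from a multiletter
characterization of the capacity region, proved by joint typicality decoding and
the packing lemma. The inner codes come from joint typicality encoding with
conditional codebooks and the covering lemma. Both constructions make errors, so
each also invokes the theorem that the vanishing-error and zero-error capacity
regions coincide (see, e.g.,~\cite{LE}).

This paper replaces these tools with a union bound for binomial random variables
(Lemma~\ref{lem:sample}). For each block of messages, consider the \emph{list} of
its values that are consistent with the broadcast and with the side information
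from other blocks. We choose a codebook that meets every translate of the largest
list, yet has few codewords in any list. The first property gives the inner code,
in which the sender names a codeword that shifts the block into the largest list.
The second gives the outer code, in which the sender uses the codewords as messages
and appends their positions in the lists. Neither code makes errors, and their
lengths match exactly because they share the codebook.

Several ingredients are borrowed. The plan of obtaining inner codes by covering
and an outer code by packing is that of~\cite{AK}, and the achievability proof is
the concatenation of~\cite{BKL,AK}. Covering the message space by translates of
one decodable set is the idea behind \cite[Th.~1.1]{AHLSW}; see also~\cite{Lovasz}.
Zero-error list decoding was studied by Elias~\cite{Elias}. Random pre-encoding
with a short appended index was applied to index coding by Langberg and
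Effros~\cite{LE}. Lemma~\ref{lem:sample} itself is a routine sampling estimate.
Our contribution is to use the largest list in place of mutual information and to
let one codebook play both roles. This also yields a finite-length statement
(Theorem~\ref{thm:finite}) that appears to be new.

Section~\ref{sec:main} states the product theorem, and Section~\ref{sec:examples}
recalls its main special cases. Section~\ref{sec:finite} constructs the codes for
the factors, and Section~\ref{sec:proof} deduces the theorem.
Section~\ref{sec:conclusion} discusses the loss at finite length. The sampling
estimate is proved in the Appendix. The proof of the theorem uses no result from
the cited papers.

\section{Main Result}\label{sec:main}

\subsection{Generalized Lexicographic Product of Graphs}

\begin{definition}[\cite{Schwenk,AK}]
Let $G_0$ be a directed graph on $[m]$, and let $G_1,\ldots,G_m$ be directed
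graphs on disjoint vertex sets $V_1,\ldots,V_m$. Their \emph{generalized
lexicographic product} $G=G_0\circ(G_1,\ldots,G_m)$ is obtained from the union of
$G_1,\ldots,G_m$ by adding all edges from $V_l$ to $V_i$ whenever $l\to i$ is an
edge of $G_0$.
\end{definition}

Let $B_i\subseteq[m]\setminus\{i\}$ be the side information set of receiver $i$ in
$G_0$. In $G$, receiver $j\in V_i$ then has the side information set
\begin{equation}\label{eq:side}
A_j=(A_j\cap V_i)\cup\bigcup_{l\in B_i}V_l,
\end{equation}
and $A_j\cap V_i$ is its side information set in $G_i$. We split a message tuple
$\xv$ into \emph{blocks} $\xv_i=(x_j:j\in V_i)$, and split $\tv$ and $\Rv$ in the
same way. We also write $\xv(B_i)=(\xv_l:l\in B_i)$.

\subsection{The Product Theorem}

\begin{theorem}[Arbabjolfaei and Kim {\cite[Th.~1]{AK}}]\label{thm:main}
Let $G=G_0\circ(G_1,\ldots,G_m)$ and $\Cr_i=\Cr(G_i)$, $i=0,1,\ldots,m$. Then
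$\Cr(G)$ equals
\begin{equation}\label{eq:region}
\Cr^*:=\bigl\{(\rho_1\Rv_1,\ldots,\rho_m\Rv_m):
\rhov\in\Cr_0,\ \Rv_i\in\Cr_i,\ i\in[m]\bigr\}.
\end{equation}
In particular, $\beta(G)=\min\{1/R:(R,\ldots,R)\in\Cr^*\}$.
\end{theorem}

\begin{remark}\label{rmk:closed}
The set $\Cr^*$ is closed, being a continuous image of the compact set
$\Cr_0\times\cdots\times\Cr_m$.
\end{remark}

\section{Examples}\label{sec:examples}

For $R>0$, the tuple $(R,\ldots,R)$ lies in $\rho_i\Cr_i$ exactly when
$\rho_i\ge R\beta(G_i)$. Since $\Cr_0$ is closed under lowering rates,
Theorem~\ref{thm:main} gives
\[
1/\beta(G)=\max\bigl\{R:(R\beta(G_1),\ldots,R\beta(G_m))\in\Cr_0\bigr\}.
\]
As observed in~\cite{AK}, this formula covers the following cases.
\begin{itemize}
\item \emph{No interaction.} If $G_0$ has no edges, then $\Cr_0$ is the simplex
$\sum_i\rho_i\le1$, so $\beta(G)=\sum_{i\in[m]}\beta(G_i)$.
\item \emph{Complete two-way interaction.} If $G_0$ is complete, then
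$\Cr_0=[0,1]^m$, so $\beta(G)=\max_{i\in[m]}\beta(G_i)$.
\item \emph{Lexicographic products.} If $G_1,\ldots,G_m$ are copies of one graph
$H$, then $\beta(G)=\beta(G_0)\beta(H)$.
\end{itemize}

\section{A Finite-Length Decomposition of Index Codes}\label{sec:finite}

This section turns any code for the product into codes for its factors, with the
output lengths of the inner codes equal to the message lengths of the outer code.

\begin{theorem}\label{thm:finite}
Suppose that $G=G_0\circ(G_1,\ldots,G_m)$ has a $(\tv,r)$ code, and let
$N=r+\sum_{j\in V}t_j$. Then there is a tuple $\sv=(s_1,\ldots,s_m)$ of positive
integers such that
\begin{itemize}
\item[(a)] $G_i$ has a $(\tv_i,s_i)$ code for every $i\in[m]$, and
\item[(b)] $G_0$ has an $(\sv,\,r+m\lceil\log(6N)\rceil)$ code.
\end{itemize}
\end{theorem}

The codebooks are supplied by the following lemma, proved in the Appendix.

\begin{lemma}\label{lem:sample}
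Let $N\ge1$, and let $\Fc$ be a family of at most $2^N$ subsets of a finite set
$\Xc$, at least one of them nonempty. Then there are an integer $s\ge1$ and a map
$c:\{0,1\}^s\to\Xc$ such that
\begin{align}
|c^{-1}(F)|&\ge1 &&\text{for every $F\in\Fc$ of maximum size},\label{eq:hit}\\
|c^{-1}(F)|&\le6N &&\text{for every $F\in\Fc$}.\label{eq:few}
\end{align}
\end{lemma}

We prove Theorem~\ref{thm:finite} in three steps. Throughout, $\phi$ and $\psi_j$
denote the encoder and decoders of the given code for $G$.

\subsection{Codebook Generation}

Let $\Xc_i=\prod_{j\in V_i}\{0,1\}^{t_j}$ be the set of values of block $i$, and
let $\oplus$ denote bitwise addition modulo~2. For $y\in\{0,1\}^r$ and
$\wv\in\prod_{l\in B_i}\Xc_l$, define the \emph{list}
\[
L_i(y,\wv)=\bigl\{\xv_i:\ \xv\text{ is a message tuple with }
\phi(\xv)=y\text{ and }\xv(B_i)=\wv\bigr\}\subseteq\Xc_i.
\]
Let $\Fc_i$ consist of all translates $\av\oplus L_i(y,\wv)$, $\av\in\Xc_i$, of
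all these lists. Since $i\notin B_i$, the triple $(y,\wv,\av)$ has at most $N$
bits, so $|\Fc_i|\le2^N$. Every element of $\Xc_i$ lies in some list, so some list
is nonempty. For each $i\in[m]$, apply Lemma~\ref{lem:sample} to $\Fc_i$ and fix
the resulting codebook
\[
c_i:\{0,1\}^{s_i}\to\Xc_i.
\]

\subsection{The Inner Codes}

Fix $i\in[m]$ and a pair $(y^*,\wv^*)$ for which $L^*=L_i(y^*,\wv^*)$ is largest.
This pair does not depend on the messages and is built into the code for $G_i$.

\emph{Encoding.} Given $\xv_i\in\Xc_i$, the set $\xv_i\oplus L^*$ is a member of
$\Fc_i$ of maximum size. By~\eqref{eq:hit}, there is a $u\in\{0,1\}^{s_i}$ such
that
\[
\zv:=\xv_i\oplus c_i(u)\in L^*.
\]
The sender broadcasts the first such $u$.

\emph{Decoding.} Receiver $j\in V_i$ computes $z(A_j\cap V_i)$ from $c_i(u)$ and
its side information $x(A_j\cap V_i)$. By the definition of $L^*$, there is a
message tuple for $G$ whose block $i$ is $\zv$, whose blocks in $B_i$ are $\wv^*$,
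and whose encoding is $y^*$. Applying \eqref{eq:decode} and~\eqref{eq:side} to
that tuple gives
\[
z_j=\psi_j\bigl(y^*,(z(A_j\cap V_i),\wv^*)\bigr).
\]
The receiver therefore obtains $z_j$, and then $x_j=z_j\oplus(c_i(u))_j$. This
proves part~(a).

\subsection{The Outer Code}

\emph{Encoding.} Given messages $u_i\in\{0,1\}^{s_i}$, $i\in[m]$, the sender forms
$\xv=(c_1(u_1),\ldots,c_m(u_m))$ and $y=\phi(\xv)$. Each $u_i$ belongs to the set
\[
U_i=c_i^{-1}\bigl(L_i(y,\xv(B_i))\bigr),
\]
which has at most $6N$ elements by~\eqref{eq:few}. The sender broadcasts $y$ and,
for each $i\in[m]$, the position of $u_i$ when $U_i$ is written in increasing
order. This takes $r+m\lceil\log(6N)\rceil$ bits.

\emph{Decoding.} Receiver $i$ of $G_0$ holds $u_l$ for $l\in B_i$, so it can
compute $\xv(B_i)=(c_l(u_l):l\in B_i)$. Together with $y$, this determines $U_i$,
and the broadcast position identifies $u_i$. This proves part~(b), and with it
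Theorem~\ref{thm:finite}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof of Achievability}

Since $\Cr(G)$ is closed, it suffices to consider points of~\eqref{eq:region} for
which $\rhov$ and all the $\Rv_i$ are achievable. Take an $(\sv,r)$ code for $G_0$
with $\rhov\le\sv/r$, and $(\tv_i,r_i)$ codes for $G_i$ with $\Rv_i\le\tv_i/r_i$.
Put $k=r_1\cdots r_m$. Repeat the code for $G_0$ a total of $k$ times, and the
code for $G_i$ a total of $ks_i/r_i$ times. (If $s_i=0$, block $i$ carries empty
messages.) The output $u_i$ of the $i$th inner code then has $ks_i$ bits, which is
the length of the $i$th message of the outer code.

The sender encodes each block $\xv_i$ into $u_i$ and broadcasts the outer encoding
of $(u_1,\ldots,u_m)$. By~\eqref{eq:side}, receiver $j\in V_i$ can compute $u_l$
for all $l\in B_i$. It recovers $u_i$ with the outer decoder and then $x_j$ with
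the inner decoder. The rates of block $i$ are
\[
\frac{(ks_i/r_i)\,\tv_i}{kr}=\frac{s_i}{r}\cdot\frac{\tv_i}{r_i}\ge\rho_i\Rv_i.
\]
Hence $\Cr^*\subseteq\Cr(G)$.

\subsection{Proof of the Converse}

By Remark~\ref{rmk:closed}, it suffices to show that $\Cr^*$ contains every tuple
$\Rv=(\Rv_1,\ldots,\Rv_m)$ achievable for $G$. Take a $(\tv,r)$ code with
$\Rv\le\tv/r$, let $N=r+\sum_jt_j$, and apply Theorem~\ref{thm:finite} to the
$k$-fold repetition of this code. For some positive integers $s_i$ depending on
$k$, we obtain $(k\tv_i,s_i)$ codes for $G_i$ and an $(\sv,\ell_k)$ code for
$G_0$, where
\[
\ell_k=kr+m\lceil\log(6kN)\rceil.
\]
Thus $\sv/\ell_k\in\Cr_0$. Also $kr\Rv_i/s_i\in\Cr_i$, because
$kr\Rv_i\le k\tv_i$. The identities
\[
\frac{kr}{\ell_k}\,\Rv_i=\frac{s_i}{\ell_k}\cdot\frac{kr\Rv_i}{s_i},
\quad i\in[m],
\]
show that $(kr/\ell_k)\Rv\in\Cr^*$. As $k\to\infty$ we have $kr/\ell_k\to1$, so
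$\Rv$ lies in the closed set $\Cr^*$.

Therefore $\Cr(G)=\Cr^*$, and the formula for $\beta(G)$ follows from the
definition of the broadcast rate. Theorem~\ref{thm:main} is proved.

\section{Concluding Remarks}\label{sec:conclusion}

The codes of Theorem~\ref{thm:finite} can be concatenated as they stand. Hence any
code for a generalized lexicographic product can be replaced by a concatenated
code for the same messages, at a cost of $m\lceil\log(6N)\rceil$ extra bits.

A cost linear in $m$ cannot be avoided in general. With one-bit messages, the
bidirectional 5-cycle requires 3 broadcast bits, whereas $m$ disjoint copies of it
require only $(5-\log5+o(1))m\approx2.68m$ bits \cite[Th.~1.2]{AHLSW}. Here $G_0$
has no edges, so its encoder must be injective, and a concatenated code uses at
least $3m$ bits. The proof leaves two questions unanswered.
\begin{itemize}
\item Must the cost grow with $N$, or does Theorem~\ref{thm:finite} hold with a
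number of extra bits that depends only on the graphs?
\item If the code for $G$ can be encoded and decoded efficiently, can the codes
for the factors be made efficient as well?
\end{itemize}

\appendix[Proof of Lemma~\ref{lem:sample}]

Let $p=\max_{F\in\Fc}|F|/|\Xc|\in(0,1]$, and let $M=2^s$ be the power of two with
$N<Mp\le2N$. Then $M>1$, so $s\ge1$. Draw the $M$ values of $c$ independently and
uniformly from $\Xc$. For $F\in\Fc$, the count $Z_F=|c^{-1}(F)|$ is binomial with
$M$ trials and success probability $|F|/|\Xc|\le p$. If $F$ has maximum size, then
\[
\mathsf{P}\{Z_F=0\}=(1-p)^M\le e^{-Mp}\le e^{-N}.
\]
For every $F\in\Fc$, Markov's inequality gives
\[
\mathsf{P}\{Z_F>6N\}\le2^{-6N}\,\mathsf{E}\bigl[2^{Z_F}\bigr]
\le2^{-6N}(1+p)^M\le2^{-6N}e^{2N}.
\]
Summing over the at most $2^N$ members of $\Fc$, the probability that
\eqref{eq:hit} or~\eqref{eq:few} fails is at most
\[
(2/e)^N+(e^2/32)^N<3/4+1/4=1.
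\]
Hence some map $c$ has both properties.

\begin{thebibliography}{99}

\bibitem{BK}
Y.~Birk and T.~Kol, ``Informed-source coding-on-demand (ISCOD) over broadcast
channels,'' in \emph{Proc. IEEE INFOCOM}, 1998.

\bibitem{AKbook}
F.~Arbabjolfaei and Y.-H. Kim, ``Fundamentals of index coding,''
\emph{Found. Trends Commun. Inf. Theory}, vol.~14, 2018.

\bibitem{TSG}
M.~Tahmasbi, A.~Shahrasbi, and A.~Gohari, ``Critical graphs in index coding,''
\emph{IEEE J. Sel. Areas Commun.}, vol.~33, 2015. arXiv:1312.0132.

\bibitem{AKfrac}
F.~Arbabjolfaei and Y.-H. Kim, ``Structural properties of index coding capacity
using fractional graph theory,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory},
2015. arXiv:1504.06761.

\bibitem{BKL}
A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Lexicographic products and the power
of non-linear network coding,'' in \emph{Proc. IEEE Symp. Found. Comput. Sci.},
2011. arXiv:1108.2489.

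\bibitem{AK}
F.~Arbabjolfaei and Y.-H. Kim, ``Generalized lexicographic products and the index
coding capacity,'' arXiv:1608.03689, revised version (first posted 2016).

\bibitem{LE}
M.~Langberg and M.~Effros, ``Network coding: Is zero error always possible?''
arXiv:1102.3162, 2011.

\bibitem{AHLSW}
N.~Alon, A.~Hassidim, E.~Lubetzky, U.~Stav, and A.~Weinstein, ``Broadcasting with
side information,'' in \emph{Proc. IEEE Symp. Found. Comput. Sci.}, 2008.
arXiv:0806.3246.

\bibitem{Lovasz}
L.~Lov\'asz, ``On the ratio of optimal integral and fractional covers,''
\emph{Discrete Math.}, vol.~13, pp.~383--390, 1975.

\bibitem{Elias}
P.~Elias, ``Zero error capacity under list decoding,''
\emph{IEEE Trans. Inf. Theory}, vol.~34, pp.~1070--1074, 1988.

\bibitem{Schwenk}
A.~J. Schwenk, ``Computing the characteristic polynomial of a graph,'' in
\emph{Graphs and Combinatorics}, Lecture Notes in Math., vol.~406. Springer, 1974.

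\end{thebibliography}

\end{document}
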